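# On the motion and splitting of vortex pairs at the boundary of quantum droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantized vortices in large self-bound droplets of a two-dimensional symmetric Bose mixture. Simulations indicate that a wide vortex-antivortex pair splits at the edge of a droplet, which has been explained heuristically by treating the edge as a rigid wall. We derive that description from the full Gross-Pitaevskii equation with the Lee-Huang-Yang correction. As the vortex separation $L$ grows, the free boundary keeps its shape for times of order $L^2$, and any fixed number of unit vortices obey the point vortex law with images, up to an error bounded by their excess energy. The radius $R$ of the droplet may be arbitrarily large compared with $L$. If there is no excess energy, the emitted norm tends to zero, and a pair that meets a flat edge at an angle $\alpha$ splits into vortices that travel at depths $\frac L2(\sqrt{1+\sin^2\alpha}\pm\sin\alpha)$. We also prove the splitting of pairs imprinted at the center of a droplet without their images. The results are asymptotic and do not give a numerical threshold for $L$.

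## I. Introduction

Quantum fluctuations can stabilize a Bose mixture against collapse and turn it into a self-bound liquid [1]. In two dimensions, the resulting quantum droplets (QDs) obey a Gross-Pitaevskii equation (GPE) with a logarithmic Lee-Huang-Yang term [2]. Large QDs have a uniform interior and a thin edge with surface tension [3]. They can carry vorticity [4], and their bulk supports rarefaction pulses and travelling vortex-antivortex pairs [5].

Paredes, Guerra-Carmenate and Michinel [6] simulated the arrival of these waves at the edge of a droplet of radius $R=132$. Narrow excitations eject a small soliton, a pair of separation $L\approx25$ is expelled, and a pair with $L\approx50$ splits and runs backward along the edge. They compared the velocities induced by the partner and by an image vortex, and estimated that splitting starts at a depth $L/2$ and requires $L>40$. As they point out, the argument is heuristic. Images describe a fixed wall, whereas the edge of a QD can move, deform and break.

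Let us review what has been proved in related settings. For the repulsive cubic GPE, the point vortex law was established by Colliander and Jerrard [7] and by Lin and Xin [8], made quantitative in [9], and extended to inhomogeneous backgrounds in [10]; see also the recent construction of [11]. In these works the domain or the background density is prescribed. Static vortex energies for potentials that also vanish at zero density were analyzed on fixed domains in [12]. Recent work on vortex motion in the logarithmic model concerns uniform or box-confined liquids [13], and the interaction of a vortex with a free surface has been studied starting from a classical point vortex model [14]. To our knowledge, the law of motion has not been derived for a self-bound droplet.

The central question of this work is whether the image picture follows from the wave equation. The difficulty is that the motion depends on energy differences of order one, while the edge stores an energy of order $R$. We overcome it by filling the vortex cores and comparing the resulting density with the exact ground state, so that the surface energy cancels. This leads to a general law of motion (Theorem 1), from which we obtain the splitting of pairs (Corollary 1 and Theorem 2).

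## II. Mathematical formalism and setup

We use the adimensional model of [6],
$$i\partial_t\Psi=-\nabla^2\Psi+|\Psi|^2\ln(|\Psi|^2)\Psi .\tag{1}$$
The bulk liquid has amplitude $\psi_{cr}=e^{-1/4}$ and chemical potential $\mu_{cr}=-1/(2\sqrt e)$. We define $R$ through the norm, $N=\pi R^2\psi_{cr}^2$. Let $L$ be the length scale of the vortex configuration, and put $\varepsilon=1/L$ and $\rho=R/L$. The field $u(x,t)=\psi_{cr}^{-1}e^{i\mu_{cr}L^2t}\Psi(Lx,L^2t)$, with $x\in\mathbb R^2\simeq\mathbb C$ and $n=|u|^2$, satisfies
$$i\partial_tu=-\nabla^2u+\varepsilon^{-2}V'(n)u,\qquad V(n)=\frac{n\,(n\ln n-n+1)}{2\sqrt e}.\tag{2}$$
The function $V$ has a simple zero at $0$ and a double zero at $1$. It is convex for $n\ge1$, and $V\ge C^{-1}\min(n,1)(n-1)^2$. We consider sequences with
$$\varepsilon\to0,\qquad 1/\rho\to k\in[0,\infty),$$
and impose no other relation between $\varepsilon$ and $\rho$. Constants $C$ do not depend on $\varepsilon$.

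Equation (2) is globally well posed in $H^1(\mathbb R^2)$ [15]. It conserves $M=\int n=\pi\rho^2$ and $F(u)=\int\mathcal E$, where $\mathcal E=|\nabla u|^2+\varepsilon^{-2}V(n)$. We write
$$f=|u|,\qquad j=\operatorname{Im}(\bar u\nabla u),\qquad q=j/f,\qquad J=\tfrac12\operatorname{curl}j,$$
with $q=0$ where $f=0$. Then $|\nabla u|^2=|q|^2+|\nabla f|^2$. The local conservation of norm and momentum gives, for test functions $\varphi$,
$$\partial_tn+2\nabla\cdot j=0,\qquad \frac d{dt}\int\varphi J=-\int\nabla\nabla^\perp\varphi:(q\otimes q+\nabla f\otimes\nabla f),\tag{3}$$
where $\perp$ denotes a rotation by $\pi/2$.

The minimum $F_0=F_0(M)$ of $F$ at fixed $M$ is attained [15]. With $\sigma=2\int_0^1\sqrt{V(s^2)}\,ds$, it satisfies
$$F_0\le2\pi\sigma\rho/\varepsilon+C,\qquad F_0(M')\ge F_0(M)-C\varepsilon^{-1}(M-M')_+.\tag{4}$$
For the first bound, wrap the one-dimensional kink, whose tails are exponential, around a circle of radius $\rho+O(\varepsilon)$. For the second, dilating a trial function gives $F_0(M')\ge\min(1,M'/M)F_0(M)$.

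As in [16], let $I(\Lambda)$ be the minimum of $\int(|\nabla u|^2+V)$ on a disc of radius $\Lambda$ with boundary value $e^{i\theta}$. Extending by $e^{i\theta}$ shows that $I(\Lambda)-2\pi\ln\Lambda$ is nonincreasing. Its limit $\gamma$ is the core energy.

The limiting droplet $\Omega$ will be the disc $|x|<1/k$ if $k>0$, and the half-plane $x_1<0$ if $k=0$, up to a rigid motion. Set $H(x,a)=\ln|1/k-kx\bar a|$ or $H(x,a)=\ln|x+\bar a|$, respectively. For distinct points $a_1,\dots,a_m\in\Omega$ with charges $d_i=\pm1$, the phase gradient of the vortices and their images is
$$v=\nabla^\perp\sum_id_i\big[\ln|x-a_i|-H(x,a_i)\big].$$
Its stream function vanishes on $\partial\Omega$. Let $\Omega_r$ be $\Omega$ without the discs $B_r(a_i)$. Integration by parts gives $\int_{\Omega_r}|v|^2=2\pi m\ln(1/r)+W(a)+o(1)$ as $r\to0$, where
$$W(a)=2\pi\sum_{i,l}d_id_lH(a_i,a_l)-2\pi\sum_{i\ne l}d_id_l\ln|a_i-a_l|.\tag{5}$$
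The point vortex law is
$$\dot a_i=U_i(a):=-\frac{d_i}{2\pi}\nabla_{a_i}^\perp W,\tag{6}$$
and $U_i$ is twice the regular part of $v$ at $a_i$.

We write $u\to(\Omega,a)$ if $n\to1_\Omega$ in $L^1_{loc}(\mathbb R^2)$ and $J\to\pi\sum d_i\delta_{a_i}$ as distributions in $\Omega$. Our energy hypothesis is that, for a constant $E$,
$$F(u)\le F_0+m\big(2\pi\ln(1/\varepsilon)+\gamma\big)+E+o(1).\tag{7}$$
We call $X=E-W(a)$ the excess energy.

We will use three known results.

**(A)** [17] Suppose that $\int_B[|\nabla u|^2+(1-n)^2/(2\eta^2)]\le(2\pi m+o(1))\ln(1/\eta)$ on a disc $B$ as $\eta\to0$. Then a subsequence of $J$ converges, in the norm dual to compactly supported Lipschitz functions, to $\pi\sum\nu_l\delta_{x_l}$, with $\nu_l\in\mathbb Z$ and $\sum|\nu_l|\le m$.

**(B)** [18] Let $\omega$ be a finite union of disjoint closed discs of total radius at most $r_a$, and let $y$ be a smooth unimodular function on $B\setminus\omega$. For $r_b>r_a$, one can cover $\omega$ by disjoint closed discs of total radius $r_b$, such that each of these discs $D$ contained in $B$ obeys $\int_{D\setminus\omega}|\nabla y|^2\ge2\pi|\deg(y,\partial D)|\ln(r_b/r_a)$.

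**(C)** [19] The isoperimetric inequality $\int|\nabla w|\ge2\sqrt\pi\|w\|_2$ holds on $BV(\mathbb R^2)$, and discs are the only extremal sets. A planar set that minimizes perimeter under all compactly supported changes is a half-plane, the plane or empty.

## III. Energy of vortices inside a soliton

We first show that Eq. (7) fixes the shape of the droplet and that $X$ controls the remaining excitations. Define $K=\int|q|^2$, so that $F(u)=K+F(f)$, and
$$A(Z)=\int_Z|\nabla f|^2+\varepsilon^{-2}\!\int_{Z\cap\{n<1\}}\!V,\qquad P(Z)=\varepsilon^{-2}\!\int_{Z\cap\{n>1\}}\!V,\qquad P=P(\mathbb R^2).$$

**Lemma 1 (shape).** *Suppose that $F(u)\le F_0+C\ln(1/\varepsilon)$. Then*
$$F(f)\ge F_0+P/2-C.\tag{8}$$
*Along a subsequence, $n\to1_\Omega$ in $L^1_{loc}$. If $k>0$, $\Omega$ is empty or a disc of radius $1/k$. If $k=0$, it is empty, a half-plane or the plane. If $\Omega$ is not empty, then $\varepsilon\int_Z\mathcal E\to0$ for compact $Z$ disjoint from $\partial\Omega$, and for all such closed $Z$ when $k>0$.*

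*Proof.* Following Modica and Mortola [20], put $w=\frac2\sigma\int_0^{\min(f,1)}\sqrt{V(s^2)}\,ds$. Then $\varepsilon\mathcal E\ge\sigma|\nabla w|$ and $F(f)\ge\frac\sigma\varepsilon\int|\nabla w|+P$.

Since $1-w=O((1-f)^2)$, we have $\min(n,1)\le w^2+CV$. Moreover, $\int V\le C\varepsilon\rho$, and the Cauchy-Schwarz inequality gives $\int(n-1)_+\le C\varepsilon\rho\sqrt P$. Hence
$$\|w\|_2\ge\sqrt\pi\rho-C\varepsilon(1+\sqrt P).$$
With (C) and (4), this proves (8), so $P=O(\ln(1/\varepsilon))$. It also shows that
$$\int(\varepsilon\mathcal E-\sigma|\nabla w|)\to0,\qquad\int|\nabla w|=2\sqrt\pi\|w\|_2+o(1)=2\pi\rho+o(1).\tag{9}$$

Apply (C) to $\tilde w=w+\chi(g-w)$, where $\chi$ is a smooth cutoff and $0\le g\le1$. By (9),
$$\int\chi|\nabla w|\le\int\chi|\nabla g|+\int|g-w||\nabla\chi|+2\sqrt\pi(\|w\|_2-\|\tilde w\|_2)+o(1).\tag{10}$$
The choice $g=1$ bounds $|\nabla w|$, and therefore $\varepsilon\mathcal E$, in $L^1_{loc}$. Thus $w$ is locally precompact and $V\to0$ locally. Along a subsequence, $w$ and $n$ tend to an indicator function $1_\Omega$.

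If $k=0$, the difference of norms in (10) is $O(1/\rho)$. Taking for $g$ the indicator of a compactly supported modification of $\Omega$ shows that $\Omega$ minimizes perimeter, and (C) identifies it. Taking $g=0$ or $1$, with $\chi$ supported away from $\partial\Omega$, proves the last assertion.

If $k>0$, we use instead
$$\int|\nabla w|\ge\int\chi|\nabla w|+2\sqrt\pi\|(1-\chi)w\|_2-\int w|\nabla\chi|.$$
Letting $\varepsilon\to0$, and then $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$, gives
$$2\pi/k\ge\operatorname{Per}\Omega+2\sqrt{\pi(\pi/k^2-|\Omega|)}.$$
By (C), $\Omega$ is empty or a disc of radius $1/k$. In the latter case its boundary accounts for all of $\lim\int|\nabla w|$, which proves the last assertion. ∎

An *outer region* will mean a disc at positive distance from $\Omega$ or, if $\Omega$ is a disc, the exterior of a larger concentric disc. The next lemma cancels the surface energy.

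**Lemma 2 (filling).** *In Lemma 1, let $B$ be a disc with closure in $\Omega$, let $Z\subset B$, and let $B'$ be an outer region or empty. After slightly enlarging $B$ and $B'$, and with $Y=A(B')+P(B')$,*
$$F(f)\ge F_0+A(B)+P(Z)+(1-o(1))Y-CP|Z|^{1/2}-o(1).\tag{11}$$
*Moreover, with a constant that depends only on $V$,*
$$\int_B(1-n)^2\le C\varepsilon^2\big(P+A(B)+A(B)^2\big),\qquad\int_{B'}n\le C\varepsilon^2Y(1+Y).\tag{12}$$

*Proof.* By Lemma 1, we can choose the two boundary circles so that $\varepsilon\oint\mathcal E\to0$ and $\oint|n-1_\Omega|\to0$. The oscillation of $\int_0^f\sqrt{V(s^2)}\,ds$ on a circle is at most $\varepsilon\oint\mathcal E$. Hence $f\to1$ uniformly on $\partial B$, and $f\to0$ uniformly on $\partial B'$.

We have $(1-n)^2\le CV+C(\frac12-w)_+^2$ and $n\le CV+C(w-\frac12)_+^2$. These truncations vanish on $\partial B$ and $\partial B'$, respectively, so (C) gives (12).

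Let $1+\varepsilon p$ be the mean of $\max(n,1)$ over $B$, so that $0\le p\le C\sqrt P$. Replace $f$ by $\sqrt{1+\varepsilon p}$ in $B$ and by $0$ in $B'$, interpolating linearly in layers of width $\varepsilon$. The layers cost at most $C\varepsilon\oint(\mathcal E+p^2)=o(1)$.

This operation lowers $M$ by at most $o(\varepsilon)+C\varepsilon^2Y(1+Y)$. Since $\varepsilon Y\to0$, Eq. (4) shows that the new function has energy at least $F_0-o(1)(1+Y)$. Therefore
$$F(f)\ge F_0+A(B)+P(B)-\varepsilon^{-2}|B|V(1+\varepsilon p)+(1-o(1))Y-o(1).$$
Finally, replacing $\max(n,1)$ by $1$ on $Z$ lowers $p$ by at most $C(P|Z|)^{1/2}$. Jensen's inequality on $[1,\infty)$ then gives
$$\varepsilon^{-2}|B|V(1+\varepsilon p)\le P(B\setminus Z)+CP|Z|^{1/2},$$
which proves (11). ∎

The usual bounds on the core energy assume $V(0)>0$. We adapt the level set method of Sandier [18] to our case.

**Lemma 3 (cores).** *On a disc $B_r(a)$, suppose that $n\to1$ in $L^1$, that $\int\mathcal E=O(\ln(1/\varepsilon))$, and that $J\to\pi d\,\delta_a$ in the norm of (A), with $d=\pm1$. Then*
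$$\int_{B_r}|q|^2+\tfrac12A(B_r)\ge2\pi\ln\frac r\varepsilon-C_0-o(1),\qquad\int_{B_r}\mathcal E\ge2\pi\ln\frac r\varepsilon+\gamma-o(1).\tag{13}$$
*Here $C_0$ depends only on $V$, and $\gamma$ is finite.*

*Proof.* By density we may take $u$ smooth. Call a radius *good* if, on the corresponding circle, $\oint\mathcal E\le\varepsilon^{-1/2}$, $|f-1|\le\varepsilon^{1/5}$, and $u$ has degree $d$.

All radii outside a set of measure $o(1)$ are good. The first two conditions follow from Chebyshev's inequality and the oscillation bound used above. When they hold, the circulation $\Gamma$ of $j$ differs from $2\pi\deg u$ by $O(\varepsilon\oint\mathcal E)$. Testing $J$ with radial Lipschitz functions gives $\int_0^r|\Gamma-2\pi d|\to0$, and hence the third condition.

Fix a good radius $r_1>3r/4$. For a regular value $s<1-\varepsilon^{1/5}$ of $f$, let $\ell(s)$ be the length of $\{f=s\}\cap B_{r_1}$. The set $\{f\le s\}\cap B_{r_1}$ is covered by disjoint discs of total radius at most $\ell(s)$. If $\ell<r/20$, apply (B) with $r_b=r/20$. Some good circle of radius in $(r/4,r_1)$ avoids the resulting discs, so
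$$\int_{\{f>s\}\cap B_r}|\nabla(u/f)|^2\ge2\pi\ln\frac r{20\,\ell(s)}.$$
This is trivially true if $\ell\ge r/20$. The layer-cake and coarea formulas now give
$$\int_{B_r}|q|^2+\tfrac12A(B_r)\ge\int_0^{1-\varepsilon^{1/5}}\Big[4\pi s\ln\frac r{20\ell}+\frac{\ell\sqrt{V(s^2)}}\varepsilon\Big]ds .$$
Using $y\ge\ln y$ for $y=\ell\sqrt V/(4\pi s\varepsilon)$, the bracket is at least $4\pi s\big[\ln(r/\varepsilon)+\ln(\sqrt{V(s^2)}/80\pi s)\big]$. Its integral gives the first bound. The same argument, applied to a minimizer on $B_{r/4}$ extended by $e^{i\theta}$, shows that $\gamma>-\infty$.

For the second bound we may assume that $\int_{B_r}\mathcal E\le2\pi\ln(r/\varepsilon)+C$. Subtracting the first bound on a smaller disc $B_{r'}$, we find a good radius $\tau\in(r',r)$ with $\tau\oint\mathcal E\le2\pi+\beta$, where $\beta=C/\ln(r/r')$. On that circle, $u=fe^{i(d\,\theta+h)}$ with $\int_0^{2\pi}h'^2\le\beta+o(1)$.

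Extend $u$ from $B_\tau$ to $B_{2\tau}$ by taking $f$ to $1$ in a layer of width $\varepsilon$, and then $h$ linearly to its mean. The extension costs at most $2\pi\ln2+C\beta+o(1)$. Comparison with $I(2\tau/\varepsilon)$ gives
$$\int_{B_\tau}\mathcal E\ge2\pi\ln(\tau/\varepsilon)+\gamma-C\beta-o(1).$$
The good circles between $\tau$ and $r$ contribute at least $2\pi\ln(r/\tau)-o(1)$. We conclude by letting $r'\to0$. ∎

To follow the vortices in time, we need a condition that is continuous in $H^1$. Take disjoint discs $B_{7r_0}(b_i)$ and smooth bumps $0\le\chi_i\le1$, supported in $B_{r_0}(b_i)$, with $\chi_i(b_i)=1$. Set
$$\Delta(u)=\max_i\max\Big\{\Big|\frac1\pi\int\chi_iJ-d_i\Big|,\ r_0^{-2}\int_{B_{7r_0}(b_i)}|1-n|\Big\}.$$

**Proposition 1.** *Assume (7) and $\Delta(u)\le1/2$. Along a subsequence, $u\to(\Omega,a)$, with $\Omega$ as in Lemma 1, $B_{6r_0}(b_i)\subset\Omega$ and $a_i\in B_{r_0}(b_i)$. Let $B$ be a disc with closure in $\Omega$ that contains every $B_{5r_0}(b_i)$. For $r<r_0$,*
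$$\limsup\Big[\int_{\mathbb R^2\setminus\cup B_r(a_i)}|q|^2+\tfrac12A(B)\Big]\le2\pi m\ln\frac1r+m(\gamma+C_0)+E.\tag{14}$$
*If $\Omega$ is not the plane, then for any outer region*
$$\limsup\Big[\int_{\Omega_r}|q-v|^2+\int_{B\cap\Omega_r}|\nabla f|^2+Y\Big]\le X.\tag{15}$$

*Proof.* The set $\Omega$ is convex and misses an area of at most $r_0^2/2$ of $B_{7r_0}(b_i)$. It therefore contains $B_{6r_0}(b_i)$.

Equations (7) and (11) give
$$K+A(B)\le m\big(2\pi\ln(1/\varepsilon)+\gamma\big)+E+o(1).$$
By (12), result (A) applies with $\eta=\varepsilon\ln(1/\varepsilon)$. Since $\Delta\le1/2$, the support of each $\chi_i$ contains a limiting vortex of sign $d_i$. These exhaust the allowed total $m$. Letting $B$ exhaust $\Omega$, we obtain $u\to(\Omega,a)$.

Subtracting the first bound in (13) for each core gives (14). In particular, $A(B)\le C$, and then $K\ge2\pi m\ln(1/\varepsilon)-C$. Thus $F(f)\le F_0+C$, and Eqs. (8) and (11) show that $P$ and $Y$ are bounded.

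Let $v+z$ be a weak limit of $q$ on the sets $\Omega_r$. It is also a distributional limit of $j$, so it is curl free away from the vortices and has circulation $2\pi d_i$ around $a_i$. On annuli centered at $a_i$, its difference from $d_i\nabla\theta$ is therefore orthogonal to $\nabla\theta$, and (14) implies that $z\in L^2(\Omega)$. The curl of a square integrable field cannot concentrate at points. Hence $z$ is a gradient.

Now replace $\ln|x-a_i|$ by $\ln r$ inside $B_r(a_i)$ in the stream function of $v$. The resulting field is orthogonal to all square integrable gradients, and it is bounded in those discs uniformly in $r$. It follows that
$$\int_{\Omega_r}z\cdot v\to0\qquad(r\to0).\tag{16}$$

For $r'<r$, use (11) with $Z=\cup B_{r'}(a_i)$ and the second bound in (13):
$$F(u)-F_0\ge m\Big(2\pi\ln\frac{r'}\varepsilon+\gamma\Big)+\int_{\Omega_{r'}}|q|^2+\int_{B\cap\Omega_{r'}}|\nabla f|^2+Y-Cr'-o(1).$$
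Expand $|q|^2=|q-v|^2+2(q-v)\cdot v+|v|^2$. Letting $\varepsilon\to0$ and then $r'\to0$ gives (15). ∎

## IV. Vortices interacting with the boundary of a soliton

We can now state the law of motion. Let $\|\varphi\|_*=\sup\big[\varphi_{12}^2+\frac14(\varphi_{11}-\varphi_{22})^2\big]^{1/2}$, where subscripts denote derivatives. This is the largest strain rate of the field $\nabla^\perp\varphi$.

**Theorem 1.** *Let $u$ solve (2) and satisfy (7), with $u(0)\to(\Omega,a^0)$, where $\Omega$ is a disc of radius $1/k$ or, if $k=0$, a half-plane. Along a subsequence, there are $T\in(0,\infty]$ and locally Lipschitz functions $a(t)$ and $c(t)$ on $[0,T)$, with $a(0)=a^0$, $c(0)=0$ and $X(t)=E-W(a(t))\ge0$, such that:*

*(a) $u(t_\varepsilon)\to(\Omega+c(t),\,a(t)+c(t))$ whenever $t_\varepsilon\to t<T$. The time $T$ is finite only if the points $a_i$ come arbitrarily close to each other or to $\partial\Omega$.*

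*(b) The drift of the droplet obeys $|\dot c|\le2k\sqrt{X/\pi}$.*

*(c) For almost every $t$, the errors $g_i=\dot a_i-U_i(a)$ satisfy*
$$\pi\Big|\sum_id_i\nabla\varphi(a_i)\cdot g_i\Big|\le X\,\|\varphi\|_*\tag{17}$$
*for every $\varphi\in C_c^\infty(\Omega)$ that is affine near each $a_i(t)$.*

*(d) For every outer region $B'$ of $\Omega+c(t)$, $\limsup\varepsilon^{-2}\int_{B'}n(t_\varepsilon)\le CX(1+X)$.*

*If $X(0)=0$, then $X\equiv0$, $c\equiv0$, and the whole sequence follows Eq. (6) for as long as its solution exists.*

Up to the factor $\psi_{cr}^2$, the quantity in (d) is the norm outside the droplet in the original units. When $X=0$ it tends to zero, although the total norm diverges.

*Proof.* We first establish (a). Take $b_i=a_i^0$, and $r_0\le1$ such that the discs $B_{7r_0}(b_i)$ are disjoint and lie in $\Omega$. Then $\Delta(u(0))\to0$. Let $T_\varepsilon$ be the first time at which $\Delta=1/2$, or $1$ if that is smaller.

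Proposition 1 applies to every sequence of times in $[0,T_\varepsilon]$. By (14), the integral of $|q|^2$ outside $\cup B_{2r_0}(b_i)$ is uniformly bounded on this interval. So is the integral of $|\nabla f|^2$ over $\cup B_{5r_0}(b_i)$.

Let $\zeta_i$ be a cutoff equal to $1$ on $B_{2r_0}(b_i)$ and supported in $B_{3r_0}(b_i)$. By (3), the functions
$$\int(x-b_i)\zeta_iJ,\qquad\int\varphi\Big(1-\sum_i\zeta_i\Big)n$$
are uniformly Lipschitz in time for each test function $\varphi$. Their limits determine the vortex positions and the droplet. The Arzelà-Ascoli theorem thus gives one subsequence along which $T_\varepsilon\to\tau$ and $u(t_\varepsilon)$ converges for every convergent sequence $t_\varepsilon\in[0,T_\varepsilon]$. The limiting vortex positions are Lipschitz, and the limiting droplets satisfy
$$\Big|\int\varphi\,(1_{\Omega(t)}-1_{\Omega(s)})\Big|\le C|t-s|\,\|\nabla\varphi\|_2\tag{18}$$
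whenever $\varphi$ vanishes on $\cup B_{2r_0}(b_i)$.

If $k>0$, then $\Omega(t)=\Omega+c(t)$. Taking $\varphi=x_l(1-\sum\zeta_i)$, cut off far away, shows that $c$ is Lipschitz.

If $k=0$, then $\Omega(t)=\Omega$, and we put $c=0$. Otherwise $1_{\Omega(t)}-1_\Omega$ would be nonzero, with a fixed sign, on a strip or a sector. For a suitable $\varphi(x/\lambda)$ supported away from the origin, the left side of (18) would then diverge as $\lambda\to\infty$, while the right side does not depend on $\lambda$.

These Lipschitz bounds give $\lim\Delta(u(T_\varepsilon))\le C\tau$. Hence $\tau$ has a positive lower bound that depends only on $r_0$, $k$, $m$ and $E$. Repeating the construction and taking a diagonal subsequence proves (a).

Next, we identify the flow. By (15) and Fatou's lemma, $q$ has a weak space-time limit $v+z$ inside $\Omega(t)$, away from the vortices, with $\|z(t)\|_2^2\le X(t)$ for almost every $t$. As in Proposition 1, $z(t)$ is a gradient. Since $f\to1_{\Omega(t)}$ in $L^2_{loc}$, the current converges to $1_{\Omega(t)}(v+z)$. The continuity equation becomes
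$$\nabla\cdot\big[1_{\Omega(t)}(2z-\dot c)\big]=0.$$
This holds away from the vortices, and extends across them because the field is square integrable. The gradient $2z-\dot c$ is therefore orthogonal to all gradients, so $z=\dot c/2$. This proves (b). Statement (d) follows from (12) and (15).

For (c), fix a time at which $a$ and $c$ are differentiable, translate $\varphi$ by the value of $c$ at that time, and integrate the second identity in (3) over a short interval. With $y=q-v$, the stress tensor is
$$v\otimes v+v\otimes y+y\otimes v+(y\otimes y+\nabla f\otimes\nabla f).$$
The term in parentheses is nonnegative. By (15), its limiting contribution is at most $\|\varphi\|_*\int X\,dt$ in absolute value. In the other terms, $y$ converges weakly to $z$. Since $z$ is constant in space, we may add $z\otimes z$ without changing the integral.

For $\tilde v=v+z$, the tensor $\tilde v\otimes\tilde v-\frac12|\tilde v|^2\mathbb 1$ is divergence free away from the vortices. Integrating by parts down to small circles around them gives
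$$-\int\nabla\nabla^\perp\varphi:\tilde v\otimes\tilde v=\pi\sum_id_i\nabla\varphi(a_i)\cdot(U_i+2z).$$
On the other hand, the limit of $\int\varphi J$ has derivative $\pi\sum d_i\nabla\varphi(a_i)\cdot(\dot a_i+\dot c)$. The drift cancels because $2z=\dot c$. Shrinking the time interval proves (17).

Finally, (17) gives $|g_i|\le CX$ on compact sets of configurations. Since Eq. (6) conserves $W$,
$$\dot X=-2\pi\sum_id_iU_i^\perp\cdot g_i\le CX.\tag{19}$$
As in [7,8], Gronwall's inequality shows that $X(0)=0$ implies $X\equiv0$, and hence $g_i=\dot c=0$. The limit is then unique, so the whole sequence converges. ∎

We still have to exhibit initial conditions with small excess energy. Let $Q$ be a radially decreasing ground state. Take a multivalued phase $\Theta$ with $\nabla\Theta=v+z_0$ in $\Omega$. For a disc, $z_0$ may be any smooth gradient, and we extend $\Theta$ outside $\Omega$ with bounded gradient. For the half-plane, we take $z_0=0$ and set $\Theta(x_1,x_2)=\Theta(0,x_2)$ for $x_1>0$.

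Let $\mathcal U$ be $e^{i\Theta}$ with the factor $e^{id_i\theta}$ replaced, in $B_{\Lambda\varepsilon}(a_i^0)$, by a rescaled minimizer for $I(\Lambda)$ or its conjugate. Truncation shows that $|\mathcal U|\le1$.

**Proposition 2.** *If $Q$ is suitably centered and $\Lambda\to\infty$ sufficiently slowly, then $u(0)=Q\,\mathcal U$ satisfies the hypotheses of Theorem 1 with $X(0)=\int_\Omega|z_0|^2$.*

*Proof.* The ground state solves $-\nabla^2Q+\varepsilon^{-2}V'(Q^2)Q=\lambda Q$. The Pohozaev identity gives $\lambda M=\varepsilon^{-2}\int V\le F_0$. Evaluating the equation at the maximum of $Q$ then shows that $Q^2\le1+C\varepsilon$.

Since $\int V\le C\varepsilon\rho$, the circle $\{Q=1/2\}$ has radius $\rho(1+o(1))$. Place it concentric with the disc, or tangent to the edge of the half-plane at the origin, from within. Lemma 1 gives $Q^2\to1_\Omega$, and by monotonicity the convergence is locally uniform in $\Omega$. Lemma 2 gives $\nabla Q\to0$ in $L^2_{loc}(\Omega)$.

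For fixed $\Lambda$, the cores have area $O(\varepsilon^2)$. Expanding the energy of the product, we find
$$F(Q\mathcal U)\le F_0+mI(\Lambda)+\int_{\Omega_{\Lambda\varepsilon}}|v+z_0|^2+\int_{\mathbb R^2\setminus\Omega}Q^2|\nabla\Theta|^2+o(1).$$
The last integral tends to zero. For a disc, this is because $\int_{\mathbb R^2\setminus\Omega}Q^2\to0$. For the half-plane, $\partial_2\Theta(0,\cdot)$ is square integrable, and
$$\int_0^\infty Q^2\,dx_1\le\frac C\rho\int_{\{Q\le1/2\}}Q^2\le C\varepsilon .$$
The cores lower $M$ by $O(\varepsilon^2)$, which is harmless by (4). Using (16) and a diagonal argument in $\Lambda$, we obtain (7) with $E=W(a^0)+\int_\Omega|z_0|^2$. Lastly, $j\to\nabla\Theta$ in $L^1_{loc}(\Omega)$, so $u(0)\to(\Omega,a^0)$. ∎

## V. Vortex-antivortex pairs reaching the boundary

Consider a pair at $a_\pm$ with charges $\pm1$, and let $p=a_+-a_-$. Define $h_\pm=(1-k^2|a_\pm|^2)/(2k)$ in the disc and $h_\pm=-\operatorname{Re}a_\pm$ in the half-plane. In both cases $h_\pm$ is at most the distance to the edge. Equation (5) becomes
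$$e^{-W/2\pi}=\frac1{|p|^2}+\frac1{4h_+h_-}.\tag{20}$$
This two-vortex problem is classical and integrable [21]. Theorem 1 turns its orbits into statements about Eq. (1), which we give in the original units.

**Corollary 1.** *Let $X(0)=0$. As $L\to\infty$, the following holds on every time interval of order $L^2$.*

*(a) The pair is neither expelled nor annihilated, and the norm in every outer region tends to zero.*

*(b) Let $R/L\to\infty$. The pair follows a half-plane orbit. On the orbit with incoming separation $L$ and angle $\alpha\in[0,\pi/2)$ from the normal, the vortices split and move in opposite directions, at depths tending to*
$$\frac L2\Big(\sqrt{1+\sin^2\alpha}\pm\sin\alpha\Big).\tag{21}$$
*For $\alpha=0$, they trace the two branches of*
$$\frac1{x_1^2}+\frac1{x_2^2}=\frac4{L^2},\qquad x_1<0.\tag{22}$$

*(c) Let $R/L$ be fixed. A pair at $(x_1,\pm x_2)$, unless it is at equilibrium, moves periodically on the curves*
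$$\frac1{4x_2^2}+\frac{R^2}{(R^2-|x|^2)^2}=\text{const}.\tag{23}$$
*It completes any prescribed number of circuits if $L$ is large enough.*

*Proof.* Besides $W$, Eq. (6) conserves $h_+-h_-$, by rotation or translation symmetry. Equation (20) then bounds $|p|$, $h_+$ and $h_-$ from below. The orbit is thus global, and (a) follows from Theorem 1.

In (b), the conserved quantities are $W=0$ and $|h_+-h_-|=\sin\alpha$. The separation along the edge, $s=\operatorname{Im}p>0$, obeys
$$\dot s=\frac1{2\pi}(\partial_{h_+}+\partial_{h_-})W=\frac{h_++h_-}{4h_+^2h_-^2}>0.$$
By (20), $h_+h_-$ decreases as $s$ grows. Therefore $s\to\infty$ and $4h_+h_-\to1$, which gives (21). Equations (22) and (23) are Eq. (20) for mirror-symmetric pairs.

The left side of (23) is strictly convex on the half-disc and diverges at its boundary. Its level sets are closed curves around a single equilibrium, which proves (c). ∎

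For normal incidence, Eq. (21) shows that the depth $L/2$ estimated in [6] is the exact limiting value. The value of $L$ needed to reach a given accuracy in (b) does not grow with $R$, since otherwise a sequence of counterexamples would contradict Theorem 1. For $R=132$ and a pair with $L=50$ released at the center, Eq. (23) gives a closest approach to the edge of about $26.5$.

So far the initial phase has included the images. In [6], a free-space pair is instead multiplied by the soliton, and the product is boosted to zero momentum. We now treat that prescription, with the cores of Proposition 2. Take $a_\pm^0=\pm i/2$ in the disc $|x|<1/k$, and
$$\Theta=\arg(x-a_+^0)-\arg(x-a_-^0)-\kappa x_1.\tag{24}$$
Expanding the missing image phase gives
$$z_0=\nabla\Big[-2\operatorname{Im}\sum_{l\ \rm odd}\frac{(k^2x\,\bar a_+^0)^l}l-\kappa x_1\Big].$$
The field $v$ and the terms with $l\ge3$ have zero mean over the disc. The boost to zero momentum therefore has the limit $\kappa=k^2$, and it cancels the term $l=1$. By Proposition 2,
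$$X(0)=4\pi\sum_{l=3,5,\dots}\frac{(k/2)^{2l}}l=\frac\pi{48}k^6+O(k^{10}).\tag{25}$$
This is small, but the pair needs a time of order $1/k$ to reach the edge, so the exponential bound from (19) is not sufficient. The explicit constant in (17) gives a power law instead.

**Theorem 2.** *For each small $k>0$, let $a^k(t)$ be any limiting trajectory given by Theorem 1 for the initial phase (24). Move the origin to the boundary point $(1/k,0)$. There are times $t_k$ such that, as $k\to0$, $a^k(t_k+t)$ converges to the splitting orbit (22) and $X(t_k+t)\to0$, uniformly for bounded $t$.*

*Proof.* We keep the origin at the center for the moment. Let $b$ be the midpoint of the pair, and put $D=1/k-b_1-|b_2|$. Fix a small $\eta$ and a large $D_1$, and consider the initial time interval on which
$$D\ge D_1,\qquad|p-i|\le\eta,\qquad X\le\eta.\tag{26}$$
As long as $b_1\ge0$, the disc $B_D(b)$ lies in $\Omega$. The velocity induced by the two images has modulus $2k^2|p|/|(1-k^2x\bar a_+)(1-k^2x\bar a_-)|$. Near the pair it is $O(D^{-2})$, with gradient $O(D^{-3})$. Hence
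$$U_\pm=-\frac{2ip}{|p|^2}+O(D^{-2}),\qquad U_+-U_-=O(D^{-3}).$$
Since $|g_\pm|\le CX$, the coordinate $b_1$ increases and $\dot D=-2+O(\eta)$.

Choose a smooth function $G$ on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$, with $|G'|\le3/2$ and $|(sG')'|\le3$. Such a function exists: the choice $-sG'=\min(3s/2,\,3(1-s))$ meets both bounds and gives a total drop of $3\ln(3/2)>1$, which leaves room for smoothing.

For a unit vector $\nu$, take $\varphi=\nu\cdot(x-b)\,G(|x-b|/D)$. It is affine near both vortices if $D_1$ is large. In polar coordinates one finds
$$\|\varphi\|_*=\frac1D\sup\max\Big\{|G'|,\ \tfrac12|(sG')'|\Big\}\le\frac3{2D}.$$
Equation (17) gives $\pi|g_+-g_-|\le3X/(2D)$. Inserting this in (19),
$$\dot X\le\frac{3|U_+|X}D+\frac{CX}{D^3}\le-\frac{4X\dot D}D.$$
Thus $XD^4$ does not increase, and (25) yields $X\le Ck^2D^{-4}$.

We can now integrate $\dot p=O(D^{-3}+X/D)$ and $\dot b_2=O(|p-i|+D^{-2}+X)$, obtaining
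$$|p-i|\le CD^{-2},\qquad|b_2|\le CD^{-1},$$
with $C$ independent of $k$ and $D_1$. For large $D_1$, the last two inequalities in (26) remain strict. The estimates therefore hold up to the time $t_k$ at which $D=D_1$.

Finally, move the origin to the edge and let $k\to0$. The velocities $U_\pm$ converge locally to those of the half-plane, and $X(t_k)\to0$. By (19) and the global existence of pair orbits, every subsequence has a further subsequence converging to a half-plane solution of (6), with $X\to0$. The estimates above show that this solution has $p\to i$ and $b_2\to0$ as $t\to-\infty$. It is therefore the orbit (22), with its time origin fixed by $D=D_1$. ∎

## VI. Conclusions and outlook

We have derived the motion of vortices in a self-bound QD from Eq. (1). In Section III, we showed that energy conservation confines the droplet to a disc or a half-plane at the scale of the vortices. In Section IV, we proved the point vortex law with images for arbitrary $R/L$ bounded from below, and bounded the drift, the emission and the error in the law by the excess energy. In Section V, we obtained the splitting of pairs at every angle of incidence, their recurrence in a finite droplet, and the splitting of pairs imprinted without images.

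The analysis has several limitations.

- It uses compactness, so it neither confirms nor corrects the value $L\approx40$ proposed in [6].
- It covers times of order $L^2$, which include complete circuits only when $R/L$ is bounded. In Theorem 2, the limit $L\to\infty$ is taken before $R/L\to\infty$.
- Our initial conditions have cores of minimal energy. We have not proved that the numerically computed profiles of [5] share this property, and any difference would contribute to $X(0)$.
- Rarefaction pulses and multiply charged cores lie outside the hypotheses.

A natural next step is to obtain a rate of convergence, which would turn the existence of a splitting regime into an explicit threshold. It would also be of interest to determine whether, on longer time scales, the emission of surface waves gradually draws a vortex toward the edge.

## Data availability

This work is analytical. No simulations were performed and no data were generated.
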